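# Multi-stage platform trials with a shared control: when group sequential tests control the FDR

Claude

*Autonomous unpublished manuscript*

## Abstract

Platform trials that screen many treatments may aim to control the false discovery rate (FDR) while stopping arms at interim analyses. Group sequential procedures exist for this purpose, but when the arms share a control the evidence for their validity has come from simulation. This paper determines when they are valid for one-sided tests of normal means with known variance. If each analysis spends a fixed fraction of the nominal level, group sequential versions of the LOND and Benjamini–Hochberg procedures control the FDR. This holds for any number of arms and stages, any preplanned entry times and any treatment effects. Simes' inequality also holds, so a group sequential Hochberg procedure strongly controls the familywise error rate. For two stages a necessary and sufficient condition for the underlying dependence property is given. At levels up to 0.1, O'Brien–Fleming spending satisfies it exactly when the interim analysis has at least half of the information. In contrast, the version of LOND that exhausts an updated level at the final analysis is shown not to control the FDR.

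## 1 Introduction

A platform trial compares several treatments with one control and lets them enter and leave at different times. When the aim is to select treatments for further study, the false discovery rate (FDR) of Benjamini and Hochberg (1995) can be a more suitable criterion than the familywise error rate (FWER) (Wason and Robertson, 2021).

With one analysis per arm, the shared control causes no difficulty for one-sided tests. Nonnegatively correlated normal statistics have a positive regression dependence property. Under it the Benjamini–Hochberg (BH) procedure controls the FDR, and the Simes (1986) inequality behind the Hochberg (1988) procedure holds (Benjamini and Yekutieli, 2001; see also Sarkar, 1998). Zrnic et al. (2021) proved the corresponding result for the online procedure LOND of Javanmard and Montanari (2015). Correlation is not harmless in general, as BH can fail for two-sided normal tests (Dobriban, 2026). Bounds for BH that use only conditional independence given the control are studied in arXiv:2612.48850.

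Interim analyses take a trial outside this theory. The rejection region of an arm becomes a union of half-spaces, and positive correlation no longer implies the required dependence property. Sarkar et al. (2019) obtain a group sequential BH procedure by dividing the overall level between the stages. Zehetmayer et al. (2022) instead give each arm an exact error spending test, at a level that rises with the number of discoveries. They propose three such forms of LOND for platform trials. A recent review (arXiv:2612.41604) records that, with a shared control, their FDR control rests on simulation. The FWER of the group sequential Hochberg procedure of Tamhane et al. (2021) was also assessed by simulation.

Greenstreet et al. (2023), building on Magirr et al. (2012), find least favourable configurations for a preplanned platform trial by comparing sample paths. Raising the statistics of an arm can only help it to cross its upper boundary before its lower one. They use this for fixed boundaries, to control FWER and conjunctive power.

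In this work that comparison is applied to boundaries that depend on the other arms, where it shows that the number of discoveries increases with the data. The FDR problem then reduces to a question about one arm. Does its path, given that it crosses, become stochastically larger when the level is lowered? We answer this by showing that the derivatives of the boundaries and the probabilities of record values solve the same renewal equation.

Section 2 gives the procedures and proves the positive results. Section 3 applies them to a two-stage trial and gives the counterexamples. Section 4 discusses what remains open. Longer calculations are in the Supporting Information.

## 2 Methodology

### 2.1 Setting

There are $K$ experimental arms and one control. Outcomes are independent and normal with known variance $\sigma^2$. Arm $k$ has effect $\theta_k$ relative to the control, and its null hypothesis is $H_k:\theta_k\le0$.

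Analysis $j=1,\dots,J_k$ of arm $k$ uses its first $n_{k,j}$ patients and a preplanned set of $m_{k,j}$ control patients. The $n_{k,j}$ increase strictly in $j$, the control sets are nested, and $n_{k,j}/m_{k,j}$ is nondecreasing in $j$. This covers arbitrary entry times with a constant allocation ratio, with or without pooling of earlier controls. All analyses take place in a preplanned order. Statistics are defined for every planned analysis, even if the arm stops before it.

Write $\hat\theta_{k,j}$ for the difference in means, and put
$$t_{k,j}=\sigma^{-2}(n_{k,j}^{-1}+m_{k,j}^{-1})^{-1},\qquad Z_{k,j}=\sqrt{t_{k,j}}\,\hat\theta_{k,j},\qquad S_{k,j}=t_{k,j}(\hat\theta_{k,j}-\theta_k).$$
For $i\le j$ we have $\mathrm{Cov}(S_{k,i},S_{k,j})=t_{k,i}$. So the increments $\xi_{k,j}=S_{k,j}-S_{k,j-1}$, with $S_{k,0}=0$, are independent centred normal variables.

A control patient enters $S_{k,j}$ with coefficient $-\sigma^{-2}n_{k,j}/(n_{k,j}+m_{k,j})$, or not at all. Every control patient therefore has a nonpositive coefficient in each $\xi_{k,j}$, and also in each $Z_{l,i}$. Hence
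$$\mathrm{Cov}(Z_{l,i},\xi_{k,j})\ge0\quad\text{for all }k,l,i,j. \tag{2.1}$$

**Boundaries.** We drop $k$ when discussing one arm. At nominal level $\gamma\in(0,\gamma^*]$, where $\gamma^*<1$, analysis $j$ spends $a_j(\gamma)=\gamma f_j(\gamma)$, with $\sum_jf_j=1$. Each $a_j$ is positive, nondecreasing and continuously differentiable. The boundaries $b_j(\gamma)=\sqrt{t_j}\,u_j(\gamma)$ solve
$$P(S_i<b_i\text{ for all }i<j,\ S_j\ge b_j)=a_j(\gamma). \tag{2.2}$$
The event $A(\gamma)=\{S_j\ge b_j(\gamma)\text{ for some }j\}$ has probability $\gamma$. Theorem 2.3 confirms that the boundaries are nonincreasing in $\gamma$.

The sequential p-value $P_k$ is the least $\gamma$ with $Z_{k,j}\ge u_{k,j}(\gamma)$ for some $j$, and is 1 if there is none (Liu and Anderson, 2008; Maurer and Bretz, 2013). The observed sequential p-value uses only the analyses carried out so far, so it is at least $P_k$.

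We call the spending *proportional* if the $f_j$ do not depend on $\gamma$. Examples are the Pocock-type function of Lan and DeMets (1983) and the families of Kim and DeMets (1987) and Hwang et al. (1990). O'Brien–Fleming spending is not proportional. By information fraction $t$ it has spent $2\bar\Phi(z/\sqrt t)$, where $\bar\Phi=1-\Phi$ and $2\bar\Phi(z)=\gamma$. Its $a_j$ are nondecreasing for $\gamma\le0.3$.

**Procedures.** Fix positive weights with $\sum_k\beta_k\le\alpha$, and let $\gamma_k(d)=\min(\beta_kd,\gamma^*)$. An arm closes when it is rejected, when $Z_{k,j}$ falls below a fixed futility bound $l_{k,j}\ge-\infty$, or after its last analysis. The futility bounds are not used in (2.2).

- **Rule 1.** Reject $H_k$ at analysis $j$ if $Z_{k,j}\ge u_{k,j}(\gamma_k(D_{k,j}))$. Here $D_{k,j}$ is one plus the number of rejections so far among arms $1,\dots,k-1$.
- **Rule 2** (two stages). Use Rule 1, but recompute the final boundary. Together with the interim boundary actually used, it must have total null crossing probability $\gamma_k(D_{k,2})$.
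- **Rule 3.** Use Rule 1, but let $D_{k,j}$ count rejections among all other arms.
- **Rule 4.** After each analysis, find the largest $r$ such that at least $r$ arms $k$ are already rejected or have observed sequential p-value at most $\gamma_k(r)$. Reject all of these.

Rules 1–3 are our formulation of the three forms of Zehetmayer et al. (2022). Rule 4 with $\beta_k=\alpha/K$ is a sequential BH procedure. If $R$ hypotheses are rejected and $V$ of them are true, then $\mathrm{FDR}=E[V/\max(R,1)]$.

A function of several variables is called increasing if it is nondecreasing in each. The following lemma extends the path comparison of Greenstreet et al. (2023).

**Lemma 2.1.** *Under Rules 1, 3 and 4, $R$ is an increasing function of $Z=(Z_{k,j})$, and rejection of $H_k$ implies $P_k\le\gamma_k(R)$.*

*Proof.* Take $Z\le Z'$. We show by induction over the analyses that every arm rejected under $Z$ is rejected under $Z'$, and that every arm open under $Z$ is open or rejected under $Z'$.

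Under Rules 1 and 3, the induction hypothesis makes $D_{k,j}$ at least as large under $Z'$. The boundary is then no higher and the statistic is no lower, so a rejection is preserved.

Under Rule 4, an arm not yet rejected under $Z'$ has had every analysis that it had under $Z$, so its observed p-value is no larger. For each $r$, any arm counted under $Z$ is thus counted under $Z'$, and rejections are again preserved.

Under all three rules, an arm that passes its futility bound under $Z$ passes it under $Z'$. This completes the induction. The last claim holds because the count $D_{k,j}$ or $r$ used for a rejection is at most $R$. ∎

### 2.2 The path of an arm given that it crosses

Call a design *monotone* if $E[\psi(\xi)\mid A(\gamma)]$ is nonincreasing in $\gamma$ for every bounded increasing function $\psi$ of $\xi=(\xi_1,\dots,\xi_J)$. We use the increments, not the partial sums, because an arm added later may share only the later controls of an existing arm.

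#### 2.2.1 Any number of stages

Fix $\gamma$, let $Y_j=S_j-b_j$, and define
$$C_j=\{Y_j>Y_i\text{ for all }i\ne j\},\qquad G_j=C_j\cap\{S_j\ge b_j\},\qquad F_j=C_j\cap\{S_j=b_j\}.$$
Up to null sets the $G_j$ partition $A(\gamma)$. The $F_j$ are the faces of its boundary, and conditioning on $F_j$ means normalising the Gaussian density on that face.

**Lemma 2.2.** *For bounded increasing $\psi$, $E[\psi\mid F_j]\le E[\psi\mid G_j]$.*

The proof, which uses a theorem of Efron (1965), is in Supporting Information Section 1.

**Theorem 2.3.** *The boundaries are nonincreasing in $\gamma$. For every increasing $\psi$ with values in $[0,1]$ and all $\gamma_1<\gamma_2$,*
$$E[\psi\mid A(\gamma_2)]\le E[\psi\mid A(\gamma_1)]+\int_{\gamma_1}^{\gamma_2}\sum_j\max\{f_j'(\gamma),0\}\,d\gamma. \tag{2.3}$$
*In particular, every design with proportional spending is monotone.*

*Proof.* For $i<j$ put
$$\lambda_{ij}=P(Y_m<Y_i\text{ for }i<m<j,\ Y_j>Y_i),\qquad q_i=P(Y_m<Y_i\text{ for all }m>i),$$
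with $q_J=1$. These events depend only on the increments after $i$, and $\sum_{j>i}\lambda_{ij}+q_i=1$. Let $\Lambda=(\lambda_{ij})$ be the strictly upper triangular matrix with these entries. Then $U=(I-\Lambda)^{-1}=\sum_{n\ge0}\Lambda^n$ has nonnegative entries. Since $(I-\Lambda)\mathbf 1=(q_j)_j$, we have $\sum_jU_{ij}q_j=1$ for each $i$.

*Moving the boundaries.* Let $p_j>0$ be the density of $S_j$ at $b_j$ on the event $\{S_i<b_i\text{ for all }i<j\}$. The left side of (2.2) has derivative $-p_j$ in $b_j$. By independence of the increments, its derivative in $b_i$ is $p_i\lambda_{ij}$ for $i<j$. The implicit function theorem makes the $b_j$ continuously differentiable in $\gamma$. With $N_j=-b_j'p_j$, differentiating (2.2) gives
$$N_j=a_j'+\sum_{i<j}N_i\lambda_{ij},\qquad\text{so}\qquad N_j=\sum_ia_i'U_{ij}. \tag{2.4}$$
Thus $N_j\ge0$, which is the first claim.

*Counting records.* Let $E_j=\{Y_j\ge0,\ Y_j>Y_i\text{ for all }i<j\}$ and $\rho_j=P(E_j)$. On $E_j$, either $j$ is the first crossing, or the maximum of $Y_1,\dots,Y_{j-1}$ is nonnegative and is attained at some $i<j$. The latter case is the intersection of $E_i$ with the event defining $\lambda_{ij}$, and these two events are independent. This is the ladder decomposition of a random walk (Feller, 1971, Chapter XII). It gives
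$$\rho_j=a_j+\sum_{i<j}\rho_i\lambda_{ij},\qquad\text{so}\qquad \rho_j=\sum_ia_iU_{ij}. \tag{2.5}$$
By independence again, $P(G_j)=\rho_jq_j$.

*Comparison.* Suppose first that $\psi$ is continuous, and put $\Psi(\gamma)=E[\psi\mathbf 1_{A(\gamma)}]$. The integral of the Gaussian density over $F_j$, in the coordinates $(S_i)_{i\ne j}$, is $p_jq_j$. Differentiating the integral of $\psi$ over $\{S_j<b_j\text{ for all }j\}$ therefore gives
$$\Psi'(\gamma)=\sum_jN_jq_jE[\psi\mid F_j]. \tag{2.6}$$
Let $e_i=\sum_jU_{ij}q_jE[\psi\mid F_j]$, which lies in $[0,1]$. By (2.4) and (2.6), $\Psi'=\sum_ia_i'e_i$. By Lemma 2.2 and (2.5),
$$\Psi=\sum_j\rho_jq_jE[\psi\mid G_j]\ge\sum_ia_ie_i.$$
Therefore
$$\Big(\frac{\Psi}{\gamma}\Big)'\le\sum_i\Big(\frac{a_i'}{\gamma}-\frac{a_i}{\gamma^2}\Big)e_i=\sum_if_i'e_i\le\sum_i\max(f_i',0).$$
Integrating gives (2.3).

A general $\psi$ is the almost everywhere limit of its convolutions with shrinking Gaussian kernels. These are continuous and increasing, so dominated convergence completes the proof. ∎

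#### 2.2.2 Two stages

For $J=2$ monotonicity can be characterised exactly. Define
$$\varepsilon(\gamma)=\frac{\gamma a_1'(\gamma)}{a_1(\gamma)},\qquad q(\gamma)=P(\xi_2<b_2-b_1).$$
Here $\varepsilon$ is the elasticity of the interim spending. The quantity $q=q_1$ is the probability that a path on the interim boundary ends below the final one.

**Theorem 2.4.** *A two-stage design is monotone if and only if $1\le\varepsilon(\gamma)\le1/q(\gamma)$ for all $\gamma\in(0,\gamma^*]$.*

*Proof.* Let $y=b_2-b_1$, and put
$$Q=\{\xi_1\ge b_1,\ \xi_2\ge y\},\qquad B=\{\xi_1<b_1,\ S_2\ge b_2\}.$$
Up to null sets, $G_1=\{\xi_1\ge b_1,\ \xi_2<y\}$ and $G_2=B\cup Q$. So $P(G_1)=a_1q$ and $P(Q)=a_1(1-q)$.

Suppose the condition holds, and choose $w\in[0,1]$ with $\varepsilon q=q+w(1-q)$. By (2.4), $N_1=a_1'$ and $N_1q+N_2=1$. Hence
$$\gamma N_1q=P(G_1)+wP(Q),\qquad \gamma N_2=(1-w)P(G_2)+wP(B).$$
Lemma 2.2 compares $F_j$ with $G_j$, and two further comparisons are available:

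- $E[\psi\mid F_1]\le E[\psi\mid Q]$, because every point of $Q$ dominates every point of $F_1$.
- $E[\psi\mid F_2]\le E[\psi\mid B]$, by Efron's theorem applied to $\xi_2$ and to $\xi_1$ truncated above at $b_1$.

For continuous $\psi$, (2.6) now gives
$$\gamma\Psi'\le E[\psi\mathbf 1_{G_1}]+wE[\psi\mathbf 1_Q]+(1-w)E[\psi\mathbf 1_{G_2}]+wE[\psi\mathbf 1_B]=\Psi.$$
So $\Psi/\gamma$ is nonincreasing. General $\psi$ follow as in Theorem 2.3.

Conversely, fix $\gamma_0$ and let $W=\{\xi_1\ge b_1(\gamma_0)\}$. As $\gamma\uparrow\gamma_0$,
$$P(W\cap A(\gamma))=a_1(\gamma_0)-a_1'(\gamma_0)q(\gamma_0)(\gamma_0-\gamma)+o(\gamma_0-\gamma).$$
The left derivative of $P(W\mid A(\gamma))$ at $\gamma_0$ is therefore
$$a_1(\gamma_0)\{\varepsilon(\gamma_0)q(\gamma_0)-1\}/\gamma_0^2, \tag{2.7}$$
and monotonicity forces $\varepsilon q\le1$.

Next let $W'=\{\xi_2<y(\gamma_0)\}$, whose indicator is decreasing. The set $W'\cap A(\gamma)$ consists of $W'\cap\{\xi_1\ge b_1(\gamma)\}$ and a possibly empty triangle with sides $O(|\gamma-\gamma_0|)$. So
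$$P(W'\mid A(\gamma))=q(\gamma_0)f_1(\gamma)+O(|\gamma-\gamma_0|^2).$$
Monotonicity forces $f_1'(\gamma_0)\ge0$, which is $\varepsilon\ge1$. ∎

**Theorem 2.5.** *Let $\gamma^*\le0.1$. The two-stage design with O'Brien–Fleming spending and interim information fraction $t$ is monotone if and only if $t\ge1/2$.*

The proof is in Supporting Information Section 2.

### 2.3 False discovery rate (FDR)

Set $\Delta_k=0$ if the design of arm $k$ is monotone. Otherwise let $\Delta_k$ be the integral in (2.3) taken over $(0,\gamma^*]$.

**Theorem 2.6.** *Consider any procedure for which $R$ is increasing in $Z$ and rejection of $H_k$ implies $P_k\le\gamma_k(R)$. For all treatment effects,*
$$\mathrm{FDR}\le\sum_{k:\theta_k\le0}\beta_k(1+\Delta_k).$$
*In particular, Rules 1, 3 and 4 have $\mathrm{FDR}\le\alpha$ if each arm uses either proportional spending, or two-stage O'Brien–Fleming spending with $t\ge1/2$ and $\gamma^*\le0.1$.*

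*Proof.* Fix $k$ with $\theta_k\le0$, and write $A_r$ for the event $A(\gamma_k(r))$ of arm $k$. Since $S_{k,j}\ge\sqrt{t_{k,j}}Z_{k,j}$, the event $P_k\le\gamma_k(r)$ implies $A_r$.

Gaussian regression gives $Z=EZ+\sum_jc_j\xi_{k,j}+Z^\perp$, with $Z^\perp$ independent of $\xi_k$. The vectors $c_j$ are nonnegative by (2.1). So $P(R\ge r\mid\xi_k)$ is an increasing function of $\xi_k$. By monotonicity, or by (2.3),
$$P(R\ge r+1\mid A_r)\ge P(R\ge r+1\mid A_{r+1})-d_r,\qquad\text{where }\sum_rd_r\le\Delta_k.$$

We finish with the telescoping argument of Benjamini and Yekutieli (2001) and Blanchard and Roquain (2008). As $P(A_r)\le\beta_kr$,
$$
\begin{aligned}
E\,\frac{\mathbf 1\{H_k\text{ rejected}\}}{\max(R,1)}
&\le\sum_{r=1}^K\frac{P(A_r\cap\{R=r\})}{r}\\
&\le\beta_k\sum_{r=1}^K\{P(R\ge r\mid A_r)-P(R\ge r+1\mid A_r)\}\le\beta_k(1+\Delta_k).
\end{aligned}
$$
Summing over the true hypotheses gives the bound. The last statement follows from Lemma 2.1 and Theorems 2.3 and 2.5. ∎

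A trial cut off at any preplanned analysis also satisfies Lemma 2.1. The bound therefore holds at every such point, as online control requires.

### 2.4 Familywise error rate (FWER)

The group sequential Hochberg rule works as follows. At any analysis, order the observed sequential p-values of the $m$ hypotheses not yet rejected. Reject the $r$ smallest, where $r$ is the largest index with $p_{(r)}\le\alpha/(m-r+1)$.

**Theorem 2.7.** *Suppose all designs are monotone and $\alpha\le\gamma^*$. For any set of $n$ true hypotheses, the ordered sequential p-values satisfy Simes' inequality,*
$$P(P_{(i)}\le i\alpha/n\text{ for some }i)\le\alpha.$$
*The group sequential Hochberg rule has FWER at most $\alpha$ for all treatment effects, however the decisions to drop arms are made.*

*Proof.* Apply Theorem 2.6 to these $n$ arms, with $\beta_k=\alpha/n$ and the ordinary BH procedure on the $P_k$. Its number of rejections is increasing in $Z$, and its FDR is the displayed probability.

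Now let $n$ be the number of all true hypotheses, and consider the first analysis at which one of them is rejected. Suppose $i\ge1$ of the $r$ rejections made then are of true hypotheses. The other $n-i$ true hypotheses remain unrejected, so $m-r\ge n-i$. Thus $i$ true hypotheses have
$$P_k\le\alpha/(n-i+1)\le i\alpha/n,$$
and the Simes event occurs. ∎

The proofs of Theorems 2.6 and 2.7 use only joint normality, independent increments and (2.1). They therefore also cover nonnegatively correlated endpoints measured on the same patients.

## 3 Motivating trial example

### 3.1 Setting

Consider a trial with 1:1 allocation between each arm and the control, and an interim analysis halfway through each arm. Take one-sided $\alpha=0.025$ and $\beta_k=\alpha/K$. No nominal level exceeds $\alpha$, so we may set $\gamma^*=\alpha$. Arms may be added at any preplanned times.

### 3.2 Comparing the two types of spending

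Pocock-type spending is proportional, with $f_1=\log\{1+(e-1)/2\}\approx0.62$. O'Brien–Fleming spending is covered by Theorem 2.5. For illustration, at $\gamma=0.025$ it has $(u_1,u_2)\approx(2.963,1.969)$, which gives $\varepsilon\approx1.88$ and $1/q\approx2.33$. With either choice, Rules 1, 3 and 4 control the FDR at 2.5%, and the Hochberg rule controls the FWER.

If the interim analysis is moved earlier, the O'Brien–Fleming design is no longer monotone. This is not just a limitation of the proof.

**Theorem 3.1.** *Suppose a two-stage design has $\varepsilon q>1$ at some level, as O'Brien–Fleming spending does when $t<1/2$. Then there is a level $\alpha$, and a trial with a shared control in which one arm uses this design and the others have one stage, such that Rule 1 has $\mathrm{FDR}>\alpha$.*

The construction, in Supporting Information Section 3, uses unequal weights and unequal allocation. The possible excess is small. For two-stage O'Brien–Fleming spending $f_1$ is increasing, so $\Delta_k\le f_1(\gamma^*)$. With $\gamma^*=0.025$, Theorem 2.6 gives $\mathrm{FDR}\le1.005\,\alpha$ for $t=1/3$, and $\mathrm{FDR}\le1.062\,\alpha$ for every $t<1/2$.

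### 3.3 Comparison with exhausting the updated level

Rule 2 is valid for independent arms. In that case both counts are independent of arm $k$, and $R\ge D_{k,2}$ when $H_k$ is rejected. With a shared control, however, $D_{k,1}$ carries information about $Z_{k,1}$. Rule 2 then spends more at the interim analysis when the first-stage data favour rejection, and saves the level for the final analysis otherwise.

**Theorem 3.2.** *Let all arms enter together, with 1:1 allocation, two equal stages and no futility bounds. At each stage let the arms be analysed in order of index.*

*(a) Let $K=2$, $\gamma^*=0.1$ and $\alpha\le0.05$. With Pocock-type or O'Brien–Fleming spending, there are weights summing to $\alpha$ and treatment effects for which Rule 2 has $\mathrm{FDR}>\alpha$.*

*(b) With $\beta_k=\alpha/K$ and proportional spending,*
$$\liminf_{\alpha\to0}\ \sup_\theta\frac{\mathrm{FDR}}{\alpha}\ge\Big(1-\frac1K\Big)\Big(1+\frac{f_1}{2}\Big).$$

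For Pocock-type spending the bound in (b) exceeds 1 when $K\ge5$, and it approaches 1.31 as $K$ grows. The proof is in Supporting Information Section 4.

## 4 Discussion

This paper has resolved whether the three group sequential forms of LOND control the FDR with a shared control, for normal outcomes with known variance. With a halfway interim analysis and either standard spending function, Rules 1 and 3 do and Rule 2 does not. Under proportional spending the positive result holds for any number of stages, and it extends to the BH and Hochberg procedures with no correction for dependence.

This suggests a simple design choice. If an O'Brien–Fleming shape is wanted with several interim analyses, one can calculate its spending fractions at one reference level and keep them fixed at all other levels. The spending is then proportional, so Theorems 2.6 and 2.7 apply.

Some cases are not settled here. For unmodified O'Brien–Fleming spending with three or more stages, only the bound with $\Delta_k$ is proved. The same is true for an early interim analysis under 1:1 allocation, which Theorem 3.1 does not address. Estimated variances, binding futility bounds and entry times that depend on the outcomes would need further work.

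## References

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Stat. Soc. B* 57, 289–300.

Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29, 1165–1188.

Birnbaum, Z. W. (1942). An inequality for Mill's ratio. *Ann. Math. Statist.* 13, 245–246.

Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. *Electron. J. Stat.* 2, 963–992.

Dobriban, E. (2026). The Benjamini–Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Efron, B. (1965). Increasing properties of Pólya frequency functions. *Ann. Math. Statist.* 36, 272–279.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

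Greenstreet, P., Jaki, T., Bedding, A. and Mozgunov, P. (2023). A preplanned multi-stage platform trial for discovering multiple superior treatments with control of FWER and power. arXiv:2308.12798.

Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. *Biometrika* 75, 800–802.

Hwang, I. K., Shih, W. J. and De Cani, J. S. (1990). Group sequential designs using a family of type I error probability spending functions. *Stat. Med.* 9, 1439–1445.

Javanmard, A. and Montanari, A. (2015). On online control of false discovery rate. arXiv:1502.06197.

Kim, K. and DeMets, D. L. (1987). Design and analysis of group sequential tests based on the type I error spending rate function. *Biometrika* 74, 149–154.

Lan, K. K. G. and DeMets, D. L. (1983). Discrete sequential boundaries for clinical trials. *Biometrika* 70, 659–663.

Liu, Q. and Anderson, K. M. (2008). On adaptive extensions of group sequential trials for clinical investigations. *J. Amer. Statist. Assoc.* 103, 1621–1630.

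Magirr, D., Jaki, T. and Whitehead, J. (2012). A generalized Dunnett test for multi-arm multi-stage clinical studies with treatment selection. *Biometrika* 99, 494–501.

Maurer, W. and Bretz, F. (2013). Multiple testing in group sequential trials using graphical approaches. *Stat. Biopharm. Res.* 5, 311–320.

Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. *Ann. Math. Statist.* 24, 130–132.

Sarkar, S. K. (1998). Some probability inequalities for ordered MTP2 random variables: a proof of the Simes conjecture. *Ann. Statist.* 26, 494–504.

Sarkar, S. K., Chen, A., He, L. and Guo, W. (2019). Group sequential BH and its adaptive versions controlling the FDR. *J. Statist. Plann. Inference* 199, 219–235.

Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. *Biometrika* 73, 751–754.

Tamhane, A. C., Xi, D. and Gou, J. (2021). Group sequential Holm and Hochberg procedures. *Stat. Med.* 40, 5333–5350.

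Wason, J. M. S. and Robertson, D. S. (2021). Controlling type I error rates in multi-arm clinical trials: a case for the false discovery rate. *Pharm. Stat.* 20, 109–116.

Zehetmayer, S., Posch, M. and Koenig, F. (2022). Online control of the false discovery rate in group-sequential platform trials. *Stat. Methods Med. Res.* 31, 2470–2485.

Zrnic, T., Ramdas, A. and Jordan, M. I. (2021). Asynchronous online testing of multiple hypotheses. *J. Mach. Learn. Res.* 22(33), 1–39.

arXiv:2612.41604. Recent adaptive designs that change the dose or the intervention during the trial: what they do and how they compare.

arXiv:2612.48850. Sharp false discovery rate bounds for the Benjamini–Hochberg procedure under conditional independence.

# Supporting Information

## 1 Proof of Lemma 2.2

Efron's (1965) theorem states the following. If $X$ and $Y$ are independent with log-concave densities, and $g$ is bounded and increasing, then $E[g(X,Y)\mid X+Y=s]$ is nondecreasing in $s$.

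It suffices to show that $E[\psi\mid C_j,\ S_j=s]$ is nondecreasing in $s$. The conditions $Y_j>Y_m$ for $m>j$ involve only $\xi_{j+1},\dots,\xi_J$. These are independent of the earlier increments and can be integrated out, leaving an increasing function of $\xi_1,\dots,\xi_j$. With $T_i=\xi_i+\dots+\xi_j$, the remaining conditions are
$$T_i>b_j-b_{i-1},\qquad 2\le i\le j.$$

Let $L_i$ be the law of $(\xi_i,\dots,\xi_j)$ given the conditions on $T_{i+1},\dots,T_j$. We prove two statements about $L_i$ by downward induction on $i$:

1. $T_i$ has a positive log-concave density.
2. The conditional expectation of any bounded increasing function, given $T_i=s$, is nondecreasing in $s$.

Both are clear for $i=j$. Under $L_{i-1}$, the variable $\xi_{i-1}$ is normal and independent of $(\xi_i,\dots,\xi_j)$. The latter vector has law $L_i$ conditioned on $T_i>b_j-b_{i-1}$. This truncation keeps the density of $T_i$ log-concave and does not change the conditional law given $T_i$.

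The sum $T_{i-1}=\xi_{i-1}+T_i$ then has a positive log-concave density, since convolution preserves log-concavity. By the induction hypothesis,
$$g(x,y)=E_{L_i}[\psi(x,\xi_i,\dots,\xi_j)\mid T_i=y]$$
is increasing. Efron's theorem, applied to $\xi_{i-1}$ and $T_i$, gives the second statement for $i-1$. The case $i=1$ proves the lemma, as $T_1=S_j$. ∎

## 2 O'Brien–Fleming boundaries

We prove Theorem 2.5. Scale so that $t_1=t$ and $t_2=1$. Let $\phi$ be the standard normal density and $h=\phi/\bar\Phi$ its hazard rate, which is increasing. For $x>0$ the inequalities of Sampford (1953) and Birnbaum (1942) state that
$$\tfrac14\big(3x+\sqrt{x^2+8}\big)<h(x)<\tfrac12\big(x+\sqrt{x^2+4}\big).$$
It follows that $xh'(x)/h(x)=x\{h(x)-x\}$ lies in $(0,1)$ for $x>0$. It also follows that
$$xh'(x)/h(x)>0.58\quad\text{and}\quad h(x)/x<1.43\qquad\text{for }x\ge1.28. \tag{S1}$$
Since $\gamma=2\bar\Phi(z)$ and $a_1=2\bar\Phi(z/\sqrt t)$,
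$$\varepsilon=\frac{h(z/\sqrt t)}{\sqrt t\,h(z)}\in(1,1/t).$$

**The case $t<1/2$.** As $\gamma\to0$ we have $\varepsilon\to1/t$ and $a_1/\gamma\to0$. Also $\bar\Phi(b_1/\sqrt t)=2\bar\Phi(z/\sqrt t)$ and $\gamma-a_1\le\bar\Phi(b_2)\le\gamma$. These imply $b_1-z\to0$ and $b_2-z\to0$. Hence $q\to1/2$ and $\varepsilon q\to1/(2t)>1$. By Theorem 2.4 the design is not monotone.

**The case $t\ge1/2$.** By Theorem 2.4 it suffices to prove $q<t$. Write $b=b_1$ and $u=b/\sqrt t$. Choose $v\ge0$ with $\Phi(v)=t$, and put $\delta=v\sqrt{1-t}$. We show that
$$P(S_1\ge b\text{ or }S_2\ge b+\delta)<\gamma. \tag{S2}$$
This gives $b_2<b+\delta$, and so $q<\Phi(v)=t$.

*Lower bound for $\gamma$.* The definition of $u$ gives $\int_u^{z/\sqrt t}h(x)\,dx=\log2$. Moreover,
$$\log\frac{\bar\Phi(b)}{\bar\Phi(z)}=\int_u^{z/\sqrt t}\sqrt t\,h(\sqrt t\,x)\,dx.$$
Here $u>0$, since $\bar\Phi(u)=a_1<0.1$. The integrand is thus at most $h(x)$, so $\bar\Phi(b)\le\gamma\le0.1$ and $b\ge1.28$.

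By (S1) the integrand is then at most $t^{0.79}h(x)$. Using $t^{0.79}\le1-0.79(1-t)$, we obtain
$$\gamma\ge2^{1-t^{0.79}}\bar\Phi(b)\ge\{1+0.547(1-t)\}\bar\Phi(b). \tag{S3}$$

*Upper bound for the crossing probability.* The reflection $(s_1,s_2)\mapsto(2b-s_1,2b-s_2)$ does not decrease the density of $(S_1,S_2)$ when $s_1\ge b>0$. Hence
$$P(S_1\ge b,\ b-\delta<S_2<b)\le P(S_1\le b,\ b<S_2<b+\delta).$$
Splitting according to the value of $S_2$ now gives
$$P(S_1\ge b\text{ or }S_2\ge b+\delta)\le\bar\Phi(b)+P(S_1\ge b,\ S_2\le b-\delta).$$

Put $r=\sqrt{(1-t)/t}$, $\kappa=br$ and $h_0=h(0)=\sqrt{2/\pi}$. For $x\ge0$ we have $\phi(u+x)\le\phi(u)e^{-ux}$ and $\bar\Phi(v+x)\le(1-t)e^{-h_0x}$. Also $u\ge b$ and $u^2=b^2+\kappa^2$. Therefore
$$
\begin{aligned}
P(S_1\ge b,\ S_2\le b-\delta)&=\int_0^\infty\phi(u+x)\bar\Phi(v+x/r)\,dx\\
&\le\frac{(1-t)\phi(u)}{u+h_0/r}\le(1-t)\frac{\phi(b)}{b}\cdot\frac{\kappa e^{-\kappa^2/2}}{\kappa+h_0}.
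\end{aligned}
$$
Since $\kappa+h_0\ge2\sqrt{\kappa h_0}$, the last factor is at most $(2e)^{-1/4}/(2\sqrt{h_0})<0.367$. By (S1), $\phi(b)/b<1.43\,\bar\Phi(b)$.

The left side of (S2) is thus at most $\{1+0.525(1-t)\}\bar\Phi(b)$. Comparison with (S3) proves (S2). ∎

## 3 Proof of Theorem 3.1

Let $\varepsilon q>1$ at $\gamma_0$, and let $W=\{\xi_1\ge b_1(\gamma_0)\}$. By (2.7), for a large integer $d$ and $\beta=\gamma_0/(d+1)$,
$$\eta=P(W\mid A(\gamma_0))-P(W\mid A(\beta d))>0.$$

Take $d+1$ arms and no futility bounds. The last arm has effect zero, weight $\beta$, a constant allocation ratio and the given design. The other $d$ arms have one stage and total weight less than $\beta\eta/2$. They use the first-stage controls of the last arm and are analysed in order just before its interim analysis. Let $\alpha$ be the sum of all the weights, so that $\alpha<\beta(1+\eta/2)$.

Let the effects of arms $1,\dots,d-1$ tend to infinity, so that they are rejected with probability tending to one. Choose $\theta_d$ so that arm $d$ is then rejected exactly when its centred statistic is at least $u_1(\gamma_0)$. This $\theta_d$ is positive if $\beta_d$ is small enough.

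Now let the ratios of the sizes of arms $d$ and $d+1$ to the size of the control tend to infinity, keeping the information fraction fixed. The correlation between $Z_{d,1}$ and $Z_{d+1,1}$ tends to one. In the limit, the count for the last arm is $d+1$ on $W$ and $d$ otherwise. This count equals $R$ whenever the last arm is rejected. Hence
$$\mathrm{FDR}\to\frac{P(A(\beta d)\setminus W)}{d}+\frac{P(A(\gamma_0)\cap W)}{d+1}=\beta(1+\eta)>\alpha.\qquad∎$$

## 4 Proof of Theorem 3.2

Write $u_2(\gamma,\gamma')$ for the final boundary of Rule 2 when the interim level is $\gamma$ and the final level is $\gamma'$.

**Part (a).** Take $\theta_2=0$ and $\beta_2=\alpha-\beta_1$. Choose $\theta_1$ so that $EZ_{1,1}=u_1(\beta_1)$, and let $\beta_1\to0$. Arm 1 is rejected at its interim analysis on the event $W=\{S_{1,1}\ge0\}$.

For both spending functions, $EZ_{1,2}-u_2(\beta_1)=\sqrt2\,u_1(\beta_1)-u_2(\beta_1)\to\infty$. So arm 1 is rejected by its final analysis with probability tending to one.

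For $i=1,2$ put
$$B_i=\{Z_{2,1}\ge u_1(i\alpha)\}\cup\{Z_{2,2}\ge u_2(i\alpha,2\alpha)\}.$$
Each $B_i$ has probability $2\alpha$, and
$$\mathrm{FDR}\to\tfrac12\{P(W\cap B_2)+P(W^c\cap B_1)\}=\alpha+\tfrac12\{P(W\cap B_2)-P(W\cap B_1)\}.$$

We have $u_1(2\alpha)<u_1(\alpha)$, and hence $u_2(2\alpha,2\alpha)>u_2(\alpha,2\alpha)$. So $B_2\setminus B_1$ lies in $\{Z_{2,1}\ge u_1(2\alpha)\}$, while $B_1\setminus B_2$ lies in its complement. The two sets have the same positive probability.

Finally, $P(W\mid Z_{2,1},Z_{2,2})$ is a strictly increasing function of $Z_{2,1}$ alone. Therefore $P(W\cap B_2)>P(W\cap B_1)$, and the limit exceeds $\alpha$.

**Part (b).** Let $\beta=\alpha/K$ and $\ell=\sqrt{2\log(1/\alpha)}$. Take $\theta_2=\dots=\theta_K=0$ and $EZ_{1,1}=0.6\,\ell$, so that $EZ_{1,2}=0.6\sqrt2\,\ell$. Every boundary that can be used has a normal tail probability between two constant multiples of $\alpha$. Each one therefore equals $\ell(1+o(1))$.

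For $k\ge2$ define
$$E_{k,1}=\{Z_{k,1}\ge u_1(2\beta)\},\qquad E_{k,2}=\{Z_{k,2}\ge u_2(\beta,2\beta)\}.$$
Then $P(E_{k,1})=2f_1\beta$ and $P(E_{k,2})\ge(2-f_1)\beta$.

Given $E_{k,j}$, we have $Z_{k,j}=\ell+o_P(\ell)$. Any other statistic then equals its mean, plus $\ell$ times its correlation with $Z_{k,j}$, plus $o_P(\ell)$. The correlations are as follows:

- $1/\sqrt2$ between the two stages of one arm;
- $1/2$ between different arms at the same stage;
- $1/(2\sqrt2)$ between different arms at different stages.

Thus, with conditional probability tending to one, no other statistic of a null arm reaches a boundary. In particular, the events $E_{k,j}$ have pairwise intersections of probability $o(\alpha)$.

Given $E_{k,1}$, we have $Z_{1,1}/\ell\to1.1$ in probability. So arm 1 is rejected at its interim analysis, $D_{k,1}=2$, and $H_k$ is rejected.

Given $E_{k,2}$, we have $Z_{1,1}/\ell\to0.6+1/(2\sqrt2)<1$ and $Z_{1,2}/\ell\to0.6\sqrt2+1/2>1$. So $D_{k,1}=1$ and $D_{k,2}=2$, and $H_k$ is again rejected.

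In both cases these conclusions hold with conditional probability tending to one. Only one hypothesis is false, so $V/R\ge1/2$ whenever $V\ge1$. Hence
$$\mathrm{FDR}\ge\tfrac12(K-1)(2+f_1)\beta-o(\alpha),$$
which is the stated bound. ∎
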